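\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The exact range of rigidity for CR embeddings]
{The exact range of rigidity for CR embeddings of pseudoconcave hypersurfaces into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two CR transversal embeddings of a real hypersurface with nondegenerate, indefinite Levi form into two hyperquadrics. We determine all dimensions and signatures for which the embeddings must agree up to automorphisms and null components, and we give a counterexample in every remaining case. We also show that the codimension in the super-rigidity theorem of Baouendi, Ebenfelt and Huang can be replaced by the codimension $c$ of the Zariski closure of the image. The conclusion persists when $c$ equals the signature, unless this closure is a variety of minimal degree.
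\end{abstract}

\maketitle

\section{Introduction}

A sufficiently smooth nonconstant CR mapping between spheres is linear, up to automorphisms, when its codimension is less than the CR dimension of the source. This goes back to Poincar\'e and Alexander in codimension zero, and is due to Webster \cite{W79}, Faran \cite{Fa86} and Huang \cite{Hu99} in positive codimension. Baouendi and Huang \cite{BH05} found that no bound on the codimension is needed for hyperquadrics of the same positive signature.

For a curved source $M\subset\bC^{n+1}$, the corresponding question is whether two embeddings of $M$ into hyperquadrics, of CR dimensions $N_0$ and $N$, are equivalent. Ebenfelt, Huang and Zaitsev \cite{EHZ04}, \cite{EHZ05} showed that they are when $N_0+N<3n$. When $M$ and both hyperquadrics have the same signature $l$, Baouendi, Ebenfelt and Huang \cite{BEH08} proved equivalence for $N_0-n<l$ and all $N$. Ebenfelt and Shroff \cite{ES15} allowed the second hyperquadric to have larger signature, and bounded the dimension of the linear span of the image. In this paper, we find the exact range of dimensions and signatures in which equivalence holds for pseudoconcave $M$.

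We say that a Hermitian form has {\it inertia} $(s,t)$ if it has $s$ negative and $t$ positive eigenvalues. For $0\leq l\leq N$, the hyperquadric $Q^N_l\subset\bC\bP^{N+1}$ is given by $\la Z,Z\ra=0$, where
\[
\la Z,W\ra=-\sum_{j=0}^{l}Z_j\bar W_j+\sum_{j=l+1}^{N+1}Z_j\bar W_j .
\]
We do not require $l\leq N/2$. For $N_0\leq N$, we write $L([Z])=[Z:0]$ for the linear embedding of $Q^{N_0}_l$ into $Q^N_l$.

A {\it hypersurface of type $(p,q)$}, where $p+q=n$, is a connected real-analytic hypersurface $M\subset\bC^{n+1}$ together with a defining function $\rho$ whose Levi form has inertia $(p,q)$. Its signature is $\min(p,q)$. By an {\it embedding} of $M$ into $Q^N_l$ we mean a holomorphic mapping $f$ from a neighborhood of $M$ into $\bC\bP^{N+1}$ whose local lifts $F$ to $\bC^{N+2}\setminus\{0\}$ satisfy $\la F,F\ra=v\rho$ with $v>0$ on $M$. Thus $f$ is CR transversal and side preserving; it need only be locally injective. A side reversing mapping is covered by changing the sign of the form, which replaces $l$ by $N-l$. The {\it excess} of $f$ is the pair
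\[
(a,b):=(l-p,\;N-l-q).
\]
This is the inertia of the normal space, and $a+b=N-n$ is the codimension.

Two embeddings $f_0$ and $f$ are {\it congruent} if they have local lifts with $\la F_0,F_0\ra=\la F,F\ra$. Equivalently (Lemma \ref{l:full}), after composing with automorphisms of the hyperquadrics and reordering the coordinates, we have locally
\begin{equation}\label{e:normal}
f_0=[H:\psi_0:\psi_0:0],\qquad f=[H:\psi:\psi:0]
\end{equation}
with the same $H$. Here the two copies of $\psi_0$, and those of $\psi$, occupy coordinates of opposite signs. Such null components can be chosen freely, so \eqref{e:normal} is the strongest conclusion possible. They are absent if $a=0$ for both embeddings, and congruence then means that $f=T\circ L\circ f_0$ with $T\in\Aut(Q^N_p)$, assuming $N_0\le N$. We can now state the main theorem.

\begin{Thm}\label{t:main}
Let $p,q\geq1$ and $n=p+q$. Let $f_0$ and $f$ be embeddings of a hypersurface of type $(p,q)$ into hyperquadrics, with excesses $(a_0,b_0)$ and $(a,b)$. Then $f_0$ and $f$ are congruent unless, possibly after interchanging them, one of the following holds:
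\begin{itemize}
\item[(I)] $a+b\geq n$, \ $a+b_0\geq p$ \ and \ $b+a_0\geq q$;
\item[(II)] $a\geq q$ \ and \ $b\geq p$.
\end{itemize}
Conversely, if nonnegative integers $a_0,b_0,a,b$ satisfy {\rm (I)} or {\rm (II)}, then some real-algebraic hypersurface of type $(p,q)$ has two noncongruent polynomial embeddings with excesses $(a_0,b_0)$ and $(a,b)$.
\end{Thm}

The theorem of \cite{BEH08} is the case $a_0=a=0$, $b_0<p\leq q$, and the results of \cite{EHZ05} concern the range $a_0+b_0+a+b<n$. The hypotheses of \cite[Theorem 1.2]{ES15} include $a_0=0$ and rule out (I) and (II) in either order, so the bound on the span obtained there is strengthened to \eqref{e:normal}. When $M$ is a hyperquadric and $a_0=b_0=0$, the rigidity statement is due to Huang, Lu, Tang and Xiao \cite{HLTX22}, following \cite{BH05} and \cite{BEH11}; see also Gao and Ng \cite{GN21}.

Theorem \ref{t:main} shows that the bound $N_0-n<l$ of \cite{BEH08} cannot be raised if $N$ is to be arbitrary. Our second result shows that it can nevertheless be replaced by a much weaker condition, which leaves both $N_0$ and $N$ unbounded.

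\begin{Thm}\label{t:zar}
Let $M\subset\bC^{n+1}$ be a connected real-analytic Levi-nondegenerate hypersurface of signature $l$, with $1\leq l\leq n/2$. If $l=n/2$, suppose that $M$ is nowhere locally equivalent to $Q^n_{n/2}$. Let $U$ be a connected open neighborhood of $M$, let $N_0\leq N$, and let $f_0\colon U\to\bC\bP^{N_0+1}$ and $f\colon U\to\bC\bP^{N+1}$ be holomorphic mappings that send $M$, but not all of $U$, into $Q^{N_0}_l$ and $Q^N_l$ respectively. Let $X$ be the Zariski closure of $f_0(U)$, and $c$ the codimension of $X$ in its linear span. If
\[
c<l,\qquad\text{or}\qquad c=l\ \text{ and }\ \deg X>l+1,
\]
then $f=T\circ L\circ f_0$ for some $T\in\Aut(Q^N_l)$.
\end{Thm}

The proof in \cite{BEH08} is based on the Gauss equation. That equation also enters here, but it gives only part of the range. For the rest, we use Segre varieties to replace $f_0$ and $f$ by morphisms of one projective manifold, and then apply intersection theory and a connectedness theorem. We add some remarks on the statements.

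\begin{Rem}
Suppose that $M$ and both hyperquadrics have the same signature $l$, with $1\le l\leq n/2$, and that $N_0\leq N$. Then Theorem \ref{t:main} says that congruence holds for all $M$ if and only if $N_0-n<l$ or $N<2n$. For arbitrary signatures and $p\leq q$, it says that congruence holds for all $M$ and all $b$ if and only if $a+b_0<p$. No condition on $a_0$ is needed.
\end{Rem}

\begin{Rem}
We always have $c\leq N_0-n$, and the difference can be arbitrarily large. For example, the hypersurface
\[
\operatorname{Im}w=-\sum_{j\leq l}|z_j|^2+\sum_{j>l}|z_j|^2+\sum_{j=1}^m|\phi_j(z,w)|^2,\qquad \phi_j=O(|(z,w)|^2),
\]
has an obvious embedding with $N_0-n=m$. It has $c=0$ if the $\phi_j$ are algebraically independent over $\bC(z,w)$. Since $\deg X\geq c+1$, the only varieties excluded when $c=l$ are those of minimal degree. Example \ref{ex} shows that this exception is needed for every $n$ and $l$. We do not classify the individual hypersurfaces for which rigidity fails.
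\end{Rem}

\begin{Rem}
The assumption $p,q\geq1$ cannot be dropped. The identity
\[
(|z_2|^2+|z_3|^2)^2-(1-|z_1|^2)^2=(1-|z_1|^2+|z_2|^2+|z_3|^2)(|z|^2-1)
\]
gives an embedding of excess $(1,1)$ of a piece of the sphere in $\bC^3$, which has type $(0,2)$. It is not congruent to the identity, although (I) and (II) fail.
\end{Rem}

\section{Three basic lemmas}

The first lemma is due to Baouendi and Huang \cite{BH05}. Up to changes of sign, it is Lemma 2.2 of \cite{BEH08}.

\begin{Lem}\label{l:BH}
Let $\la\cdot,\cdot\ra$ be a nondegenerate Hermitian form of inertia $(p,q)$ on $\bC^n$. Suppose that germs at $0$ of holomorphic functions $g_i$, $h_j$ and of a real-analytic function $A$ satisfy
\[
\sum_{j=1}^m|h_j(z)|^2-\sum_{i=1}^k|g_i(z)|^2=A(z,\bar z)\la z,z\ra .
\]
If $\min(k,m)<\min(p,q)$, then $A\equiv0$.
\end{Lem}

The second is the connectedness theorem for arbitrary linear sections; see \cite[Theorem 2.1]{FL81}.

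\begin{Lem}\label{l:conn}
Let $\Gamma$ be an irreducible projective variety, $\varphi\colon\Gamma\to\bC\bP^m$ a morphism, and $\Lambda\subset\bC\bP^m$ a linear subspace of codimension less than $\dim\varphi(\Gamma)$. Then $\varphi^{-1}(\Lambda)$ is nonempty and connected.
\end{Lem}

The third is a version of the classical principle of separate algebraicity.

\begin{Lem}\label{l:sep}
Let $P\subset\bC^m$ be a locally closed complex submanifold, biholomorphic to a polydisc of dimension $e\geq2$, and let $s,t$ be two of the polydisc coordinates. If all the slices $C_\sigma=\{s=\sigma\}$ and $D_\tau=\{t=\tau\}$ have Zariski closures of dimension $e-1$, then the Zariski closure of $P$ has dimension $e$.
\end{Lem}

\begin{proof}
The closures of the slices are irreducible. Choose $\delta$ so that they have degree at most $\delta$ for uncountably many $\sigma$ and uncountably many $\tau$. We use only such values. Fix distinct $\sigma_1,\sigma_2,\ldots$ in a compact subset of the disc. For given $i$, an algebraic set of dimension $e-2$ contains $C_{\sigma_i}\cap D_\tau$ for at most countably many $\tau$. We can therefore choose $\tau_1,\tau_2,\ldots$ inductively so that, for each $i$, no two of the sets $C_{\sigma_i}\cap D_{\tau_j}$ have the same Zariski closure of dimension $e-2$.

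Let $\pi$ be a polynomial of degree at most $k$ that vanishes on $D_{\tau_j}$ for $1\le j\leq k\delta+1$. Suppose that $\pi\not\equiv0$ on $C_{\sigma_i}$. By B\'ezout's theorem, its zero set in the closure of $C_{\sigma_i}$ has at most $k\delta$ irreducible components, all of dimension $e-2$. The closures of the $k\delta+1$ sets $C_{\sigma_i}\cap D_{\tau_j}$ are distinct components, a contradiction. So $\pi$ vanishes on every $C_{\sigma_i}$, and hence on $P$.

By \cite{Ch89}, the polynomials of degree at most $k$ restrict to a space of dimension at most $\delta\binom{k+e-1}{e-1}$ on any irreducible variety of dimension $e-1$ and degree at most $\delta$. The Hilbert function of the closure of $P$ is thus at most $(k\delta+1)\delta\binom{k+e-1}{e-1}=O(k^e)$.
\end{proof}

\section{Preliminaries}

Let $f_0$ and $f$ be as in Theorem \ref{t:main}. We work in a small connected neighborhood $U$ of a point of $M$ and choose lifts $F_0\colon U\to V_0$ and $F\colon U\to V$. The Hermitian spaces $V_0$ and $V$ have inertia $(p+1+a_0,q+1+b_0)$ and $(p+1+a,q+1+b)$. Put
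\[
r_0(x,\bar y)=\la F_0(x),F_0(y)\ra,\qquad r(x,\bar y)=\la F(x),F(y)\ra .
\]
Then
\begin{equation}\label{e:u}
r(x,\bar y)=u(x,\bar y)\,r_0(x,\bar y),
\end{equation}
where $u$ is holomorphic in $(x,\bar y)$ and positive for $x=y$. We use the same letters for the restrictions to the diagonal $x=y$. The embeddings are congruent exactly when $\log u$ is pluriharmonic. This condition does not depend on the lifts, nor, by analytic continuation, on the point of $M$. The Segre variety of $y$ is $\Sigma_y=\{x\colon r_0(x,\bar y)=0\}$. As $M$ is Levi nondegenerate, distinct nearby points have distinct Segre varieties.

Let $E_x\subset V$ be the span of $F(x)$ and the first order derivatives of $F$ at $x$, and define $E^0_x\subset V_0$ in the same way. The Gram matrix of these $n+2$ vectors is the bordered complex Hessian of $r$. For $x\in M$, its inertia is that of the Levi form plus $(1,1)$. Hence, for $x$ on or near $M$, both mappings are immersions at $x$, the spaces $E^0_x$ and $E_x$ are nondegenerate of dimension $n+2$, and
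\begin{equation}\label{e:perp}
(E^0_x)^\perp\text{ has inertia }(a_0,b_0),\qquad E_x^\perp\text{ has inertia }(a,b).
\end{equation}

By {\it reversing signs} we mean replacing $\rho$ and both Hermitian forms by their negatives. This interchanges $p$ with $q$, $a_0$ with $b_0$, and $a$ with $b$. It preserves congruence and each of the conditions (I) and (II).

We call an embedding {\it full} if the values of its lift span the target space.

\begin{Lem}\label{l:full}
In a suitable orthonormal basis of $V$ we have $F=(H,\psi,\psi,0)$, where $\la H,H\ra=\la F,F\ra$ and $[H]$ is a full embedding whose excess is at most $(a,b)$ in each entry. The function $\la F,F\ra$ determines $H$ up to a linear isometry. If $a=0$, then $\psi$ is absent.
\end{Lem}

\begin{proof}
Let $S$ be the span of $F(U)$, let $K=S\cap S^\perp$, and write $S=S'\oplus K$. Let $H$ be the component of $F$ in the nondegenerate space $S'$. Since $K$ is a totally isotropic subspace of $(S')^\perp$, we obtain the stated form. If $a=0$, then $K\subset E_x^\perp$ is zero. If $H$ and $H'$ both span nondegenerate spaces and $\la H,H\ra=\la H',H'\ra$, then $\la H(x),H(y)\ra=\la H'(x),H'(y)\ra$ by polarization. Thus $H(x)\mapsto H'(x)$ extends to a linear isometry.
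\end{proof}

This gives \eqref{e:normal}. Conditions (I) and (II) remain true when the excesses are increased. It therefore suffices to prove the first part of Theorem \ref{t:main} for full embeddings.

\section{The second fundamental form and the Gauss equation}

Fix $x\in M$. We have the orthogonal decomposition
\[
F(x)^\perp=\bC F(x)\oplus dF(T^{1,0}_xM)\oplus E_x^\perp .
\]
On $\Sigma_x$, the mapping $F$ takes its values in $F(x)^\perp$, and we write accordingly $F=\lambda F(x)+\zeta+\phi$. Then $\zeta$ is a coordinate system on $\Sigma_x$ centered at $x$, and $\phi$ vanishes to second order at $x$. Decomposing $F_0$ in the same way, we get
\[
r_0=\la\zeta_0,\zeta_0\ra+\la\phi_0,\phi_0\ra,\qquad r=\la\zeta,\zeta\ra+\la\phi,\phi\ra\qquad\text{on }\Sigma_x .
\]
We use $\zeta_0$ as coordinates, and a superscript $(j)$ denotes the homogeneous part of degree $j$. The form $\la\zeta_0,\zeta_0\ra$ has inertia $(p,q)$, and $\phi_0^{(2)}$, $\phi^{(2)}$ are the second fundamental forms at $x$.

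\begin{Lem}\label{l:gauss}
If $u(\cdot,\bar x)=1$ on $\Sigma_x$, then
\begin{equation}\label{e:full}
\la\phi,\phi\ra-\la\phi_0,\phi_0\ra=(u-1)r_0\qquad\text{on }\Sigma_x .
\end{equation}
In particular,
\begin{equation}\label{e:gauss}
\la\phi^{(2)},\phi^{(2)}\ra-\la\phi_0^{(2)},\phi_0^{(2)}\ra=A_x(\zeta_0,\bar\zeta_0)\la\zeta_0,\zeta_0\ra,
\end{equation}
where $A_x$ is the restriction to $T^{1,0}_xM$ of the complex Hessian of $\log u$.
\end{Lem}

\begin{proof}
On $\Sigma_x$, neither $u-1$ nor $r_0$ has pure terms. So $r-r_0=(u-1)r_0$ has no terms of bidegree $(j,1)$. This gives $\la\zeta^{(1)},\zeta^{(1)}\ra=\la\zeta_0,\zeta_0\ra$ and $\la\zeta^{(j)},\zeta^{(1)}\ra=0$ for $j\geq2$. By nondegeneracy, $\zeta^{(j)}=0$ for $j\geq2$, and \eqref{e:full} follows. Its terms of bidegree $(2,2)$ give \eqref{e:gauss}.
\end{proof}

The hypothesis of the lemma can always be arranged by multiplying $F$ by $u(x,\bar x)^{1/2}/u(\cdot,\bar x)$, which does not change $A_x$. For a hyperquadric source, the passage from $A_x\equiv0$ to congruence in the next proof corresponds to the main result of \cite{HLTX20}.

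\begin{Pro}\label{p:gauss}
If $\min(a+b_0,\,b+a_0)<\min(p,q)$, then $f_0$ and $f$ are congruent.
\end{Pro}

\begin{proof}
By \eqref{e:perp}, the left side of \eqref{e:gauss} is a sum of $b+a_0$ squared moduli minus a sum of $a+b_0$ squared moduli. Lemma \ref{l:BH} gives $A_x=0$ for all $x\in M$.

Let $d^c=i(\bar\partial-\partial)$, and let $\gamma$ be the pullback of $d^c\log u$ to $M$. We have shown that $d\gamma$ vanishes on the complex tangent bundle. Thus $d\gamma=\theta\wedge\alpha$ for a contact form $\theta$ and some $1$-form $\alpha$. Differentiating, we find that $d\theta\wedge\alpha=0$ on $\ker\theta$. Since $n\geq2$, this forces $\alpha=0$ on $\ker\theta$, and so $d\gamma=0$. Write locally $\gamma=d\chi$. Then $\log u+i\chi$ is a real-analytic CR function on $M$, and it extends to a holomorphic function $h$. After replacing $F$ by $e^{-h/2}F$, we have $u=1$ on $M$.

If $u\not\equiv1$, then $u=1+vr_0^j$ with $j\geq1$ and $v(x,\bar x)\neq0$ for some $x\in M$. We have $u(\cdot,\bar x)=1$ on $\Sigma_x$, and the terms of bidegree $(j+1,j+1)$ in \eqref{e:full} give
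\[
\la\phi^{(j+1)},\phi^{(j+1)}\ra-\la\phi_0^{(j+1)},\phi_0^{(j+1)}\ra=v(x,\bar x)\la\zeta_0,\zeta_0\ra^{j+1}.
\]
This contradicts Lemma \ref{l:BH}. Hence $u\equiv1$.
\end{proof}

\section{Segre varieties, Zariski closures, and a projective model}

We now show that \eqref{e:u} extends to the Zariski closure of the image of $(F_0,F)$. The use of Segre varieties together with separate algebraicity goes back to Webster \cite{W77}. Here, however, $M$ is not assumed to be algebraic.

\begin{Lem}\label{l:closure}
Let $Z\subset\bC^m$ be an irreducible algebraic variety, smooth at $\xi_0$. Let $S\subset Z$ be a germ at $\xi_0$ of a complex submanifold which has dimension at least $2$ and is Zariski dense in $Z$. Let $R_0(\xi,w)$ and $R(\xi,w)$ be polynomials in $\xi$ whose coefficients are holomorphic near $w=0\in\bC^\nu$, with $R_0(\xi_0,0)=0$ and $d_wR_0(\xi_0,0)\neq0$. Put $\Pi_\xi=\{w\colon R_0(\xi,w)=0\}$. Suppose that the hypersurfaces $\Pi_\xi$, $\xi\in S$, are pairwise distinct, and that $R(\xi,\cdot)=0$ on $\Pi_\xi$ for $\xi\in S$. Then $R(\xi,\cdot)=0$ on $\Pi_\xi$ for all $\xi\in Z$ near $\xi_0$.
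\end{Lem}

\begin{proof}
Let $Z_0$ be a small connected neighborhood of $\xi_0$ in $Z$. We may assume that $\partial R_0/\partial w_\nu\neq0$ and that, for $\xi\in Z_0$, the hypersurface $\Pi_\xi$ is a graph $w_\nu=\Theta(\xi,w')$ over a fixed polydisc. The set
\[
A=\{\xi\in Z_0\colon R(\xi,w',\Theta(\xi,w'))=0\text{ for all }w'\}
\]
is analytic. Let $A'$ be an irreducible component of $A$ containing $S$, and let $e=\dim A'$.

The functions $\Theta(\cdot,w')$ separate the points of $S$. So two of them, $s=\Theta(\cdot,w_1')$ and $t=\Theta(\cdot,w_2')$, satisfy $ds\wedge dt\not\equiv0$ on $S$. The image of $A'$ under $(s,t)$ then has interior points. By Sard's theorem, applied on a desingularization, $ds\wedge dt\not\equiv0$ on the regular part of $A'$. Hence there is a set $P\subset A'$, open in $A$, which is a coordinate polydisc with $s$ and $t$ among its coordinates.

Consider the vector fields
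\[
\frac{\partial R_0}{\partial w_\nu}\frac{\partial}{\partial w_j}-\frac{\partial R_0}{\partial w_j}\frac{\partial}{\partial w_\nu},\qquad j<\nu,
\]
which span the tangent spaces of $\Pi_\xi$. A point $\xi\in Z_0$ lies in $A\cap\{s=\sigma\}$ if and only if $R_0$, $R$, and all iterated derivatives of $R$ along these fields vanish at $(\xi,w_1',\sigma)$. These are polynomial equations in $\xi$. Thus $P\cap\{s=\sigma\}$ is an open subset of an algebraic set, and its Zariski closure has dimension $e-1$. The same holds for $t$. By Lemma \ref{l:sep}, the Zariski closure of $P$ has dimension $e$. It contains $A'$, hence $S$, so it equals $Z$. Therefore $e=\dim Z$ and $A=Z_0$.
\end{proof}

Let $\Phi=(F_0,F)$, and let $Z\subset V_0\times V$ be the Zariski closure of $\Phi(U)$. We write its points as $\xi=(\xi',\xi'')$. A proper complex analytic subset of $U$ cannot contain an open piece of $M$. So we can choose $x_0\in M$ with $\Phi(x_0)$ outside any given proper algebraic subset of $Z$.

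\begin{Pro}\label{p:ext}
Suppose that $x_0\in M$ and that $\xi_0=\Phi(x_0)$ is a smooth point of $Z$. Then there is a positive real-analytic function $\hat u$ on $Z$ near $\xi_0$ such that $\la\xi'',\xi''\ra=\hat u\,\la\xi',\xi'\ra$ and $\hat u\circ\Phi=u$.
\end{Pro}

\begin{proof}
Let $S$ be the image under $\Phi$ of a small neighborhood of $x_0$. For $\xi,\eta\in Z$ near $\xi_0$, consider the implication
\begin{equation}\label{e:impl}
\la\xi',\eta'\ra=0\ \Longrightarrow\ \la\xi'',\eta''\ra=0 .
\end{equation}
It holds for $\xi,\eta\in S$ by \eqref{e:u}. Apply Lemma \ref{l:closure} to these two scalar products, taking for $w$ the conjugates of local coordinates of $\eta\in S$. For $\xi\in S$, the $\Pi_\xi$ are conjugates of Segre varieties, so they are distinct. We obtain \eqref{e:impl} for $\xi\in Z$, $\eta\in S$, and by symmetry for $\xi\in S$, $\eta\in Z$. Now apply the lemma again, taking for $w$ the conjugates of local coordinates of $\eta\in Z$. This gives \eqref{e:impl} for all $\xi,\eta\in Z$ near $\xi_0$. As $\la\xi',\eta'\ra$ has nonzero differential there, it divides $\la\xi'',\eta''\ra$. The quotient pulls back to $u$, and so it is positive near $\xi_0$ on the diagonal.
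\end{proof}

\begin{Cor}\label{c:model}
Suppose that $f_0$ and $f$ are full and not congruent. Then $M$, $f_0$, $f$ can be replaced by a hypersurface of the same type and two full noncongruent embeddings of the same excesses, with the following property: $U$ is an open subset of a connected projective manifold $\Gamma$ of dimension $n+1$, and the embeddings extend to morphisms
\[
f_0\colon\Gamma\to\bP(V_0),\qquad f\colon\Gamma\to\bP(V).
\]
Moreover, $f_0(\Gamma)$ lies in the Zariski closure of the image of the original $f_0$.
\end{Cor}

\begin{proof}
Take $x_0$ as in Proposition \ref{p:ext}, and a linear projection $\pi\colon Z\to\bC^{\dim Z}$ that is biholomorphic near $\xi_0$. Let $\Phi'=(F_0',F')$ be the Taylor polynomial of order $\kappa$ of $\pi\circ\Phi$ at $x_0$, followed by the local inverse of $\pi$. Then $\Phi'$ is algebraic, takes values in $Z$, and agrees with $\Phi$ to order $\kappa$. In particular,
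\[
\la F',F'\ra=(\hat u\circ\Phi')\la F_0',F_0'\ra .
\]
For large $\kappa$, the hypersurface $M'=\{\la F'_0,F'_0\ra=0\}$ has type $(p,q)$ near $x_0$, both $F_0'$ and $F'$ are full, and $\partial\bar\partial\log(\hat u\circ\Phi')\not\equiv0$. The Zariski closure of the image of $([F_0'],[F'])$ in $\bP(V_0)\times\bP(V)$ has dimension $n+1$. Let $\Gamma$ be a projective desingularization of it. A neighborhood of a general point of $M'$ is then identified with an open subset of $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

The main step concerns the case in which one of the codimensions is less than $n$. Until the end of the proof of Proposition \ref{p:main}, we assume that $f_0$, $f$ and $\Gamma$ are as in the conclusion of Corollary \ref{c:model}, and that
\begin{equation}\label{e:small}
a_0+b_0<n .
\end{equation}
Let $\Gamma^0$ be the dense Zariski open set on which $f_0$ and $f$ are immersions. Put $\cL_0=f_0^*\mathcal O(1)$ and $\cL=f^*\mathcal O(1)$. We regard $F_0$ and $F$ as nowhere vanishing sections of $\cL_0\otimes V_0$ and $\cL\otimes V$. Then $r_0$ and $r$ are holomorphic sections of $\cL_0\boxtimes\bar\cL_0$ and $\cL\boxtimes\bar\cL$ over $\Gamma\times\bar\Gamma$, where $\bar\Gamma$ is the conjugate manifold. Their signs on the diagonal are well defined. By fullness, neither of them vanishes identically on a slice $\{x\}\times\bar\Gamma$ or $\Gamma\times\{\bar y\}$.

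The irreducibility in the next proof can also be deduced from the Bertini theorems of Benoist \cite{Be11} and Poonen and Slavov \cite{PS22}. We give a direct argument.

\begin{Lem}\label{l:factor}
There are holomorphic sections $G_1,\ldots,G_s$ of $\cB=\cL\otimes\cL_0^{-1}$, without common zeros, such that
\[
r=\beta r_0\quad\text{on }\Gamma\times\bar\Gamma,\qquad \beta(x,\bar y)=\sum_{j=1}^s\pm\, G_j(x)\overline{G_j(y)} .
\]
The morphism $g=[G_1:\ldots:G_s]$ is not constant.
\end{Lem}

\begin{proof}
We claim that $D=\{r_0=0\}\subset\Gamma\times\bar\Gamma$ is irreducible. Since $D$ contains no slice, each of its components projects onto both factors. Suppose that $D_1$ is one component and that the union $D_2$ of the others is nonempty. For a general point $y$, which we take close to $M$, the fibers $D_{1,y},D_{2,y}\subset\Gamma$ are hypersurfaces that meet $\Gamma^0$. Hence $\dim f_0(D_{i,y})=n$.

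If $x\in D_{1,y}\cap D_{2,y}$, then $r_0$ vanishes to second order at $(x,\bar y)$, so $F_0(x)\in(E_y^0)^\perp$. By \eqref{e:perp} and \eqref{e:small}, some linear subspace $\Lambda\subset\bP(V_0)$ of codimension $n-1$ is disjoint from $\bP((E^0_y)^\perp)$. The preimage under $f_0$ of $\Lambda\cap\bP(F_0(y)^\perp)$ is then the disjoint union of the two nonempty closed sets $D_{i,y}\cap f_0^{-1}(\Lambda)$. This contradicts Lemma \ref{l:conn} and proves the claim.

Near a point $(x,\bar x)$ with $x\in M$, the section $r_0$ vanishes simply on $D$, and $r$ vanishes on $D$. By irreducibility, $\beta=r/r_0$ is a holomorphic section of $\cB\boxtimes\bar\cB$. By the K\"unneth formula, it is a Hermitian element of $H^0(\Gamma,\cB)\otimes\overline{H^0(\Gamma,\cB)}$, and we diagonalize it. A common zero $x$ of the $G_j$ would give $r(x,\cdot)\equiv0$. If $g$ were constant, then $\log u=\log\beta$ would be pluriharmonic on $U$.
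\end{proof}

Set $k=\dim g(\Gamma)\geq1$.

\begin{Lem}\label{l:zero}
Any collection of at most $n+1$ holomorphic sections of the bundles $\cL_0$, $\cL$, $\cB$, of which at most $k$ are sections of $\cB$, has a common zero.
\end{Lem}

\begin{proof}
By adding sections of $\cL_0$, we may assume that there are exactly $n+1$. If they had no common zero, the corresponding intersection number $\cB^j\cdot\cL^i\cdot\cL_0^{n+1-i-j}$, with $j\leq k$, would vanish. But $\cL=\cL_0\otimes\cB$, and $\cL_0$ and $\cB$ are globally generated. So this number is at least
\[
\cB^j\cdot\cL_0^{n+1-j}=\int_\Gamma (g^*\omega)^j\wedge(f_0^*\omega)^{n+1-j},
\]
where $\omega$ denotes the Fubini--Study forms. The integral is positive. Indeed, both pullbacks are semipositive, and at a general point $g^*\omega$ has rank $k$ and $f_0^*\omega$ is positive.
\end{proof}

\begin{Pro}\label{p:main}
Under the assumptions above, $a+b\geq n$, and {\rm (I)} or {\rm (II)} holds.
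\end{Pro}

\begin{proof}
For $y\in\Gamma$, put
\[
Y_y=\{x\in\Gamma\colon r_0(x,\bar y)=\beta(x,\bar y)=0\}.
\]
If $x\in Y_y$, then $r(x,\cdot)$ vanishes to second order at $\bar y$. Thus
\begin{equation}\label{e:Y}
F(x)\in E_y^\perp\qquad\text{for }x\in Y_y .
\end{equation}
From now on, we fix $y\in U$ close to $M$ with $r_0(y,\bar y)<0$. Then $\beta(y,\bar y)>0$, and \eqref{e:perp} holds at $y$.

\smallskip
\noindent{\it Step 1: $a+b\geq n$.} Choose $a+b$ linear forms on $V$ that restrict to coordinates on $E_y^\perp$. Composed with $F$, they give sections of $\cL$. By \eqref{e:Y}, these have no zero in common with $r_0(\cdot,\bar y)$ and $\beta(\cdot,\bar y)$. Lemma \ref{l:zero} gives $a+b+2>n+1$.

\smallskip
Now suppose that (I) fails. After reversing signs if necessary, and choosing $y$ again, we may assume that $b+a_0<q$. In other words,
\begin{equation}\label{e:m}
m:=q-1-a_0\geq b .
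\end{equation}
We must prove (II). Extend $F_0(y)$ by vectors $e_1,\ldots,e_{p+a_0}$ to a basis of a maximal negative definite subspace of $V_0$, and set
\[
Y=\{x\in Y_y\colon\la F_0(x),e_i\ra=0,\ 1\leq i\leq p+a_0\}.
\]
Then $F_0(Y)$ lies in a positive definite subspace of $V_0$. The set $Y$ is defined by $p+a_0+2=n+1-m$ sections, only one of which is a section of $\cB$. By Lemma \ref{l:zero},
\begin{equation}\label{e:cut}
\text{any $m$ or fewer sections of $\cL_0$ or $\cL$ have a common zero on $Y$.}
\end{equation}

\smallskip
\noindent{\it Step 2: there is a point $x_1$ with $r(x_1,\bar x_1)<0$ and $\beta(x_1,\bar x_1)<0$.} Let $e'_1,\ldots,e'_b$ span a maximal positive definite subspace of $E_y^\perp$. By \eqref{e:m} and \eqref{e:cut}, the sections $\la F,e_j'\ra$ have a common zero $x_1\in Y$. By \eqref{e:Y}, the vector $F(x_1)$ is negative, whereas $F_0(x_1)$ is positive. This proves the assertion.

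\smallskip
\noindent{\it Step 3: $b\geq p$.} Let $\Omega=\{x\in\Gamma\colon r(x,\bar x)<0\}$. On this set $\beta(x,\bar x)$ has no zeros, and it has opposite signs at the points $y,x_1\in\Omega$. So $\Omega$ is disconnected.

Suppose that $b<p$. The maximal negative definite subspaces $W\subset V$ form a connected manifold $\mathcal W$, and each has codimension $q+1+b\leq n$. The projection of
\[
\mathcal I=\{(x,W)\in\Gamma\times\mathcal W\colon F(x)\in W\}
\]
to $\mathcal W$ is proper. By Lemma \ref{l:conn}, its fibers are nonempty and connected. Hence $\mathcal I$ is connected, and so is its image $\Omega$ in $\Gamma$. This is a contradiction.

\smallskip
\noindent{\it Step 4: $a\geq q$ if $k=1$.} The sign of $\beta(x,\bar x)$ depends only on $g(x)$, and both signs occur by Step 2. The complement of finitely many fibers of $g$ is connected and dense in $\Gamma$. So $\beta(x,\bar x)$ vanishes on infinitely many fibers. Since $g(\Gamma)$ is a curve, all but finitely many fibers meet $\Gamma^0$. Choose a fiber $\Gamma_1$ with both properties. Then $\dim f(\Gamma_1)\geq n$. Moreover $\beta(x,\bar x')=0$, and hence $r(x,\bar x')=0$, for all $x,x'\in\Gamma_1$. Thus $F(\Gamma_1)$ spans a totally isotropic subspace of $V$ of dimension at least $n+1$. It follows that $p+1+a\geq n+1$, that is, $a\geq q$.

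\smallskip
\noindent{\it Step 5: $a\geq q$ if $k\geq2$.} We estimate the dimensions of $E_y+E_z$ and of its orthogonal complement, for a general point $z\in\Gamma$.

By \eqref{e:cut}, the set $f_0(Y)$ meets every linear subspace of codimension $m$. So $Y$ has an irreducible component $Y'$, taken with its reduced structure, such that $\dim f_0(Y')\geq m$. Consider the three rational mappings
\[
\mu_0(\bar z)=[r_0(\cdot,\bar z)|_{Y'}],\qquad \mu_1(\bar z)=[\beta(\cdot,\bar z)|_{Y'}],\qquad \mu(\bar z)=[r(\cdot,\bar z)|_{Y'}]
\]
from $\bar\Gamma$ to the projective spaces of sections of $\cL_0$, $\cB$ and $\cL$ over $Y'$. The span of $F_0(Y')$ is positive definite. Therefore $\mu_0$ is defined at $\bar z$ for all $z\in Y'$, and it separates such points when they have different images under $f_0$. The image of $\mu_0$ thus has dimension at least $m$. Since $Y'$ is irreducible, multiplication of sections defines a morphism
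\[
\bP H^0(Y',\cL_0)\times\bP H^0(Y',\cB)\to\bP H^0(Y',\cL).
\]
It is finite, because it pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,1)$. As $\mu$ is the composite of $(\mu_0,\mu_1)$ with this morphism, $\mu$ has rank at least $m$ at a general point $\bar z$. This means that the conjugate-linear mapping
\[
V\to H^0(Y',\cL),\qquad v\mapsto\la F,v\ra|_{Y'},
\]
has rank at least $m+1$ on $E_z$. It vanishes on $E_y$ by \eqref{e:Y}. Hence
\[
\dim(E_y+E_z)\geq(n+2)+(m+1).
\]

Let $K=(E_y+E_z)^\perp$. By \eqref{e:Y}, $F$ maps $Y_y\cap Y_z$ into $K$. This set is defined by two sections of $\cL_0$ and two of $\cB$. Since $k\geq2$, the argument of Step 1 gives $\dim K+4>n+1$, that is, $\dim K\geq n-2$. Adding the two estimates, we find
\[
n+2+a+b=\dim V\geq 2n+m+1 .
\]
By \eqref{e:m}, this gives $a\geq n-1$. Since $p\geq1$, we conclude that $a\geq q$.
\end{proof}

The converse part of the theorem rests on the following examples. Those with $i=0$ are familiar mappings of Whitney type between hyperquadrics; compare \cite{BH05}, \cite{BEH11}.

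\begin{Ex}\label{ex}
For $0\leq i\leq p$ and $(z,w)\in\bC^n\times\bC$, put
\[
\rho_i=-(1-|w|^2)\Big(1+\sum_{j=1}^i|z_j|^2\Big)-\sum_{j=i+1}^p|z_j|^2+\sum_{j=p+1}^n|z_j|^2 .
\]
Let $M_i$ be a small piece of $\{\rho_i=0\}$ around the point $z=(0,\ldots,0,1)$, $w=0$. The Levi form at that point is
\[
|dw|^2-\sum_{j\leq p}|dz_j|^2+\sum_{p<j<n}|dz_j|^2,
\]
so $M_i$ has type $(p,q)$. Each polynomial in the table below is a signed sum of squared moduli of monomials, and these monomials are the components of an embedding.
\[
\begin{array}{c|c|c|c}
\text{polynomial}&\text{negative terms}&\text{positive terms}&\text{excess}\\ \hline
\rho_i&p+1&q+1+i&(0,i)\\
(1+|w|^2)\rho_i&2p+1-i&2q+1+i&(p-i,q+i)\\
(1-|z_1|^2)\rho_0&n+1&n+1&(q,p)
\end{array}
\]
The counts use $(1+t)(1-t)=1-t^2$ with $t=|w|^2$ or $t=|z_1|^2$. Neither $\log(1+|w|^2)$ nor $\log(1-|z_1|^2)$ is pluriharmonic. So the second embedding is not congruent to the first, and for $i=0$ neither is the third.

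For $i=p=l\leq n/2$, we obtain noncongruent embeddings of $M_l$ into $Q_l^{n+l}$ and $Q_l^{2n}$. The Zariski closure of the image of the first is a cone over the Segre embedding of $\bC\bP^1\times\bC\bP^l$, which has codimension $l$ and degree $l+1$. The hypersurface $M_l$ is nowhere locally equivalent to a hyperquadric. Otherwise, by Proposition \ref{p:gauss}, both embeddings would be congruent to one of excess $(0,0)$.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $f_0$ and $f$ are not congruent. By Lemma \ref{l:full}, we may assume that they are full. If one of the two codimensions is less than $n$, we may assume that \eqref{e:small} holds. Corollary \ref{c:model} and Proposition \ref{p:main} then give (I) or (II).

Suppose instead that $a_0+b_0\geq n$ and $a+b\geq n$. The numbers $a+b_0$ and $b+a_0$ have sum at least $2n$, so the larger one is at least $\max(p,q)$. The smaller one is at least $\min(p,q)$ by Proposition \ref{p:gauss}. Interchanging $f_0$ and $f$ interchanges these two numbers. Hence (I) holds for one of the two orderings.

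For the converse, note that either entry of an excess can be increased by adding zero components. If (II) holds, we use the first and third embeddings of $M_0$ in Example \ref{ex}. If (I) holds, then $a\geq p$ or $b\geq q$, and after reversing signs if necessary we may assume that $b\geq q$. Put $i=\max(0,p-a)$. Then $i\leq b_0$ and $p-i\leq a$. Also $q+i=\max(q,n-a)\leq b$. The first two embeddings of $M_i$ therefore give the required pair.
\end{proof}

\section{Proof of Theorem \ref{t:zar}}

We shall use the general position theorem: if an irreducible variety $X$ spans a projective space and has codimension $c\geq1$ in it, then a general $c$-plane meets $X$ in $\deg X$ points, any $c+1$ of which are linearly independent. See \cite[Chapter III, \S1]{ACGH}, applied to a general curve section. In particular, $c+1$ general points of $X$ span a general $c$-plane. We also use the linear spaces contained in a hyperquadric, as in \cite{BH05} and \cite{GN21}.

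\begin{proof}[Proof of Theorem \ref{t:zar}]
Both mappings are CR transversal on a dense open subset of $M$. This follows from \cite[Theorem 1.1]{BER07}, as in the proof of \cite[Theorem 1.1]{BEH08}. We work near a point of this subset and take $\rho=\la F_0,F_0\ra$. The spaces $E^0_x$ and $E_x$ have at most $l+1$ negative eigenvalues. So $M$ has type $(l,n-l)$, and if $l<n/2$ then $f$ is side preserving as well.

Suppose that $l=n/2$ and that $f$ is side reversing. After changing the sign of the form on $V$, the mapping $f$ is an embedding whose normal space is negative definite. The normal space of $f_0$ is positive definite. By \eqref{e:gauss}, $\phi_0^{(2)}$ vanishes on the null cone of the Levi form, hence identically. The CR curvature of $M$ is, up to sign, the trace-free part of $\la\phi^{(2)}_0,\phi_0^{(2)}\ra$ \cite[Lemma 4.3]{BEH08}. It therefore vanishes on an open set, and $M$ is locally equivalent to $Q^n_{n/2}$ there by \cite{CM74}. This has been excluded.

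Thus $f_0$ and $f$ are embeddings with $a_0=a=0$. By Lemma \ref{l:full} and the identity theorem, it suffices to show that they are congruent, and we may assume that they are full.

We first reduce to the case $\dim X=n+1$. The rational mapping $\xi\mapsto[\xi']$ from $Z$ to $X$ is dominant. Choose $x_0\in M$ so that $Z$ is smooth at $\Phi(x_0)$, $X$ is smooth at $f_0(x_0)$, and this mapping is a submersion at $\Phi(x_0)$. Since $f_0$ is an immersion, the submersion has a local holomorphic section $\sigma=(\hat F_0,\hat F)$ with $\sigma\circ f_0=\Phi$. Proposition \ref{p:ext} gives
\[
\la\hat F,\hat F\ra=(\hat u\circ\sigma)\la\hat F_0,\hat F_0\ra
\]
on $X$ near $f_0(x_0)$. The set $\hat M=\{\la\hat F_0,\hat F_0\ra=0\}$ is a real hypersurface in $X$, of CR dimension $\hat n=\dim X-1\geq n$. At $f_0(x_0)$, the span of $\hat F_0$ and its first derivatives contains $E^0_{x_0}$, whose orthogonal complement is positive definite. This span is therefore nondegenerate with $l+1$ negative eigenvalues, and $\hat M$ has type $(l,\hat n-l)$. The mappings $[\hat F_0]$ and $[\hat F]$ are full embeddings of $\hat M$. If they are congruent, then so are $f_0$ and $f$.

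We may thus assume that $\dim X=n+1$, so that the excesses are $(0,c)$ and $(0,b)$. If $c<l$, Proposition \ref{p:gauss} finishes the proof.

Now let $c=l$ and $\deg X\geq l+2$, and suppose that the embeddings are not congruent. We pass to the model of Corollary \ref{c:model}, in which $f_0(\Gamma)=X$. Since $c<n$, Lemma \ref{l:factor} and Proposition \ref{p:main} apply. They show that $r=\beta r_0$, and that $f(\Gamma)$ has codimension $b\geq n>l$ in $\bP(V)$.

We claim that, for a general $l$-plane $\Lambda\subset\bP(V_0)$,
\begin{equation}\label{e:span}
\dim\operatorname{span}F(f_0^{-1}(\Lambda))\leq l+1 .
\end{equation}
Over a dense Zariski open subset of the Grassmannian, the sets $f_0^{-1}(\Lambda)$ are the fibers of a finite unramified covering, and there \eqref{e:span} is a Zariski closed condition. It holds if $\Lambda$ lies in the hyperquadric. Indeed, $r_0$ then vanishes on all pairs of points of $f_0^{-1}(\Lambda)$, hence so does $r$, and the span is totally isotropic. The $l$-planes in the hyperquadric are the graphs of the linear isometries of $\bC^{l+1}$ into $\bC^{n+1}$. They are Zariski dense in the Grassmannian, because $U(n+1)$ is Zariski dense in $GL(n+1,\bC)$. This proves the claim.

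Take general points $y_0,\ldots,y_l\in\Gamma$, and let $\Lambda$ be the span of the $f_0(y_i)$. Since $\deg X\geq l+2$, there is $x\in\Gamma$ such that $f_0(x)$ lies in $\Lambda$ and differs from all the $f_0(y_i)$. By \eqref{e:span}, $f(x)$ lies in the span of the $l+1$ independent points $f(y_i)$. These points, together with $b-l\geq1$ further general points of $f(\Gamma)$, span a general $b$-plane. By the general position theorem for $f(\Gamma)$, the point $f(x)$ must be one of the $f(y_i)$, say $f(x)=f(y_0)$.

As $f$ is generically finite, $x$ then belongs to a finite set that depends only on $y_0$. Since $X$ spans $\bP(V_0)$ and $y_1,\ldots,y_l$ are general, the $l+2$ points $f_0(x),f_0(y_0),\ldots,f_0(y_l)$ are linearly independent. But they all lie in the $l$-plane $\Lambda$. This contradiction completes the proof.
\end{proof}

\end{document}
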